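\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[title]{appendix}
\usepackage[bookmarks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\epsilon}}
\newcommand{\D}{{\mathsf D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Large-time behavior of large solutions of the hyperviscous Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the hyperviscous Burgers equation
\begin{align*}
u_t+uu_x+(-\partial_x^2)^{\alpha/2}u=0\,,\qquad x\in\R,\quad\alpha>2\,,
\end{align*}
as $t\to\infty$, for data of arbitrary size. There is no maximum principle, but we show that a compensation identity can take its place. As a result, every solution with $(1+|x|)u_0\in L^2$ converges in $L^1$ to an $N$-wave, at an algebraic rate. For $\alpha=4$ we also prove that the oscillating shock profile attracts all its $L^2$ perturbations, and that the $L^2$ distance to a suitably shifted profile never increases. Together with the simpler case of rarefaction waves, this determines the large-time behavior of the fourth-order equation for all end states.
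\end{abstract}

\section{Introduction}

We consider, for $\alpha>2$ and $\Lambda=(-\partial_x^2)^{1/2}$, the Cauchy problem
\begin{align}\label{eq:main}
u_t+uu_x+\Lambda^\alpha u=0\quad\text{in }(0,\infty)\times\R\,,\qquad u(0)=u_0\,.
\end{align}
The main example is $u_t+uu_x+u_{xxxx}=0$. The question whether viscosities of higher order behave like the classical one goes back to Gelfand \cite{gelfand}. They are routinely used in spectral methods and in simulations of turbulence, see \cite{tadmor,frisch}.

For $\alpha=2$, the large-time behavior has been known since the work of Hopf \cite{hopf} and Il'in and Oleinik \cite{IO}, see also \cite{FS}. Depending on the end states $u_\pm=u_0(\pm\infty)$, the solution approaches a diffusion wave, a shock profile or a rarefaction wave, however large the data are. For $\alpha>2$ the kernel of $e^{-t\Lambda^\alpha}$ changes sign, and one loses the maximum principle, the $L^1$ contraction and Oleinik's one-sided estimate. Among the usual entropy inequalities, only the quadratic one is directly available. Two basic questions then arise. If $u_\pm=0$, scaling suggests that hyperviscosity becomes negligible: does the solution really decay like an inviscid one, and does it have an asymptotic shape? If $u_->u_+$, the shock profile oscillates: does it still attract large perturbations?

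To our knowledge both questions were open. We answer the first one positively for every $\alpha>2$, and the second one positively for $\alpha=4$.

\subsection{Equal end states: convergence to $N$-waves}

By Galilean invariance we may take $u_\pm=0$. For $p,q\geq0$, the $N$-wave
\begin{align*}
N_{p,q}(t,x)=\frac xt\,\mathbf 1_{-\sqrt{2pt}<x<\sqrt{2qt}}
\end{align*}
is an entropy solution of the inviscid Burgers equation \cite{lax}.

\begin{theorem}\label{t:N}
For every $\alpha>2$ there exists $\gamma>0$ with the following property. If $(1+|x|)u_0\in L^2(\R)$, then there are $p,q\geq0$ and $C>0$ such that the solution of \eqref{eq:main} satisfies
\begin{align*}
\|u(t)-N_{p,q}(t)\|_{L^1}+t^{\frac14}\|u(t)-N_{p,q}(t)\|_{L^2}\leq Ct^{-\gamma}\qquad\forall t\geq1\,.
\end{align*}
Moreover $q-p=\int u_0\,dx$ and $p=-\lim_{t\to\infty}\inf_x\int_{-\infty}^xu(t,y)\,dy$.
\end{theorem}

In particular the $L^1$ norm stays bounded, and the $L^2$ norm is $O(t^{-1/4})$. This rate is attained whenever the mass is nonzero, and is faster than the rate $t^{-1/(2\alpha)}$ of the linear equation.

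Convergence to $N$-waves is known for dissipation of order at most two and sufficiently strong convection \cite{EVZ,IS}, by arguments based on comparison and one-sided estimates. Our proof builds instead on the fact that a single entropy inequality characterizes entropy solutions of Burgers' equation \cite{panov,DOW}; see \cite{LO} for a quantitative version for bounded solutions. This fact has been applied to fourth-order equations in \cite{GO,OW}. We need a form of it for unbounded solutions, with an error which is a power of the viscosity (Proposition~\ref{p:HL}), because the errors must be summed over infinitely many time scales.

\subsection{Decreasing end states: global stability of the shock}

Let $\alpha=4$ and $u_->u_+$. Galilean invariance and the scaling $u\mapsto a\,u(a^{4/3}t,a^{1/3}x)$ reduce matters to $u_\pm=\mp1$. Shock profiles then solve
\begin{align}\label{eq:profile}
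\phi'''=\frac{1-\phi^2}{2}\,,\qquad\phi(\pm\infty)=\mp1\,.
\end{align}
A solution exists \cite{KH} and is unique up to translation \cite{mccord}. We denote by $\phi$ the odd one. It crosses each of its end states infinitely many times.

\begin{theorem}\label{t:shock}
Let $\alpha=4$ and $u_0-\phi\in L^2(\R)$. There exists $X\in C^1([0,\infty))$, with $X(0)=0$ and $\dot X\in L^2(0,\infty)$, such that
\begin{align*}
&t\mapsto\|u(t)-\phi(\cdot-X(t))\|_{L^2}\quad\text{is nonincreasing,}\\
&\|u(t)-\phi(\cdot-X(t))\|_{L^\infty}\to0\quad\text{as }t\to\infty\,.
\end{align*}
If in addition $x(u_0-\phi)\in L^2(\R)$, then $X(t)\to X_\infty=\frac12\int(u_0-\phi)\,dx$, and
\begin{align*}
\|u(t)-\phi(\cdot-X_\infty)\|_{L^1}\leq Ct^{-\frac14}\qquad\forall t\geq1\,.
\end{align*}
\end{theorem}

The earlier results we know for this profile concern the linearized equation or small perturbations \cite{eng96,eng99}; see also \cite{HH} for planar fronts. The use of an $L^2$ estimate with a dynamical shift is due, for classical viscosity, to Kang and Vasseur \cite{KV}. Closest to Theorem~\ref{t:shock} is the work of Barker, Bronski, Hur and Yang \cite{BBHY}, who reduce the global stability of KdV--Burgers fronts to a spectral condition on a Schr\"odinger operator. We follow their reduction. Here it leads to the operator $\partial_x^4+\phi'/2$, with no second-order term and no small parameter, and the new ingredient is the coercivity estimate of Proposition~\ref{p:coerc}.

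\subsection{Increasing end states: rarefaction waves}

The remaining case only requires the classical energy method of \cite{MN}. We include it to complete the picture.

\begin{proposition}\label{p:rar}
Let $\alpha=4$ and $r(y)=\max(-1,\min(y,1))$. If $u_0-r\in L^2(\R)$, then $\sup_x|u(t,x)-r(x/t)|\to0$ as $t\to\infty$.
\end{proposition}

\begin{remark}
In all these statements $u$ is the unique mild solution, whose construction is standard. The bound $\|\partial_xe^{-t\Lambda^\alpha}f\|_{L^2}\leq Ct^{-3/(2\alpha)}\|f\|_{L^1}$ gives local existence for the perturbation of $0$, $\phi$ or $\tanh$, for a time depending only on its $L^2$ norm. The energy estimate makes the solution global. The perturbation is continuous in $L^2$, and smooth with values in every $H^k$ for $t>0$. The same holds with the weight $1+|x|$ if it is present initially, since the kernel and its derivatives are $O(|x|^{-1-\alpha})$. This justifies the computations below.
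\end{remark}

\subsection{Plan of the article}

The compensation identity is derived in \S\ref{s:comp}. It yields in \S\ref{s:step} two estimates on a single time scale, which are iterated in \S\ref{s:N} to prove Theorem~\ref{t:N}. Theorem~\ref{t:shock} is proved in \S\ref{s:shock}, using properties of the profile established in Appendix~\ref{a:profile}. Appendix~\ref{a:rar} treats rarefaction waves. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\|\cdot\|=\|\cdot\|_2$ and $s_-=\max(-s,0)$. Unless stated otherwise, constants implied by $\lesssim$ depend only on $\alpha$.

\section{A compensation identity}\label{s:comp}

We work with the primitive $h(t,x)=\int_{-\infty}^xu(t,y)\,dy$ of a solution with $(1+|x|)u\in L^2$. After rescaling, it solves
\begin{align}\label{eq:HJ}
h_t+\frac12u^2+\e\Lambda^\alpha h=0\,,\qquad u=h_x\,,
\end{align}
where $\Lambda^\alpha h$ stands for $-\Lambda^{\alpha-2}u_x$. We say that the solution is \emph{normalized on} $[0,\tau]$ if
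\begin{align*}
0<\e\leq\min(1,1/\tau)\,,\qquad\|u(0)\|\leq1\,,\qquad|h|\leq1\text{ on }[0,\tau]\times\R\,.
\end{align*}
Set $\beta=\alpha/2>1$ and $G(t)=1+\|\Lambda^\beta u(t)\|$. For normalized solutions, the energy identity $\frac d{dt}\|u\|^2=-2\e\|\Lambda^\beta u\|^2$ and H\"older's inequality give
\begin{align}\label{eq:energy}
\|u(t)\|\leq1\,,\qquad\e\int_0^\tau G^2\,dt\leq3\,,\qquad\e\int_0^\tau G^{2-\frac1\alpha}\,dt\leq3(\e\tau)^{\frac1{2\alpha}}\,.
\end{align}

\subsection{The identity}

We test the entropy balance with a function of the primitive, as in \cite{DOW}. The quartic term which appears is the one from Tartar's div-curl argument \cite{tartar}, see also \cite{GO,GP}.

\begin{lemma}\label{l:id}
Let $\zeta=0$, or $\zeta=k-\frac{(x-x_0)^2}{2(T-t)}$ for $t<T$. Let $\Phi\in C^2(\R)$, and assume in the second case that $\Phi=0$ on $[0,\infty)$. Set $g=h-\zeta$, $v=g_x$ and $a=\Phi(g)$. Then
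\begin{align}
&\frac d{dt}\int av^2\,dx=\frac16\int\Phi'(g)v^4\,dx-\zeta_{xx}\int av^2\,dx+\e\,\mathcal V(a,v)\,,\label{eq:id}\\
&\text{where }\mathcal V(a,v)=-\int\big(a_xv\,\Lambda^\alpha h+2av\,\Lambda^\alpha u\big)\,dx\,.\nonumber
\end{align}
\end{lemma}

\begin{proof}
Since $\zeta_t+\zeta_x^2/2=0$, we have
\begin{align*}
g_t=-\frac12v^2-\zeta_xv-\e\Lambda^\alpha h\,,\qquad v_t=-vv_x-(\zeta_xv)_x-\e\Lambda^\alpha u\,.
\end{align*}
Insert these in $\int(\Phi'(g)g_tv^2+2avv_t)$, and note that $a_x=\Phi'(g)v$. The first terms contribute $(-\frac12+\frac23)\int\Phi'(g)v^4$. The second terms contribute
\begin{align*}
-\int\zeta_x(av^2)_x-2\zeta_{xx}\int av^2=-\zeta_{xx}\int av^2\,,
\end{align*}
and the last ones give $\e\mathcal V(a,v)$.
\end{proof}

\subsection{Estimating the viscous term}

The top-order part of $\mathcal V$ has a sign. The rest is subquadratic in $G$, and therefore small by \eqref{eq:energy}.

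\begin{lemma}\label{l:visc}
Let $\|u\|\leq1$, $K\geq1$, $v=u-\psi$ and $a\geq0$, where
\begin{align*}
\|a\|_\infty\,,\ \|a_x\|\,,\ \|\psi\|_{H^\beta}\leq K\,,\qquad\|a_x\|_{H^\beta}\leq KG\,.
\end{align*}
Then $\mathcal V(a,v)\lesssim K^2G^{2-1/\alpha}$.
\end{lemma}

\begin{proof}
Put $b=a_x$. Both $|\xi|^{\beta-1}$ and $\big||\xi|^\beta-|\eta|^\beta\big|/|\xi-\eta|$ are bounded by a multiple of $|\eta|^{\beta-1}+|\xi-\eta|^{\beta-1}$. Young's inequality on the Fourier side therefore gives
\begin{align*}
\|\Lambda^{\beta-1}(bv)\|+\|[\Lambda^\beta,a]v\|\lesssim\|\hat b\|_1\|\Lambda^{\beta-1}v\|+\|\Lambda^{\beta-1}b\|\,\|\hat v\|_1\,.
\end{align*}
(If $a\notin L^2$, apply this to $a\,\chi(\cdot/R)$ for a smooth cutoff $\chi$; its derivative converges to $b$ in $H^\beta$ as $R\to\infty$.) For $f=b$ or $f=v$ we have $\|f\|\lesssim K$ and $\|f\|_{H^\beta}\lesssim KG$. By interpolation, $\|\hat f\|_1\lesssim KG^{1/\alpha}$ and $\|\Lambda^{\beta-1}f\|\lesssim KG^{1-2/\alpha}$, so the right-hand side above is $\lesssim K^2G^{1-1/\alpha}$. It remains to note that
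\begin{align*}
\Big|\int bv\,\Lambda^\alpha h\Big|&\leq\|\Lambda^{\beta-1}(bv)\|\,\|\Lambda^\beta u\|\,,\\
-\int av\,\Lambda^\alpha u&=-\int a\,(\Lambda^\beta u)^2+\int\big(a\Lambda^\beta\psi-[\Lambda^\beta,a]v\big)\Lambda^\beta u\,,
\end{align*}
and to discard the nonpositive term.
\end{proof}

\section{Estimates on one time scale}\label{s:step}

We use Lemma~\ref{l:id} twice:
\begin{itemize}
\item with $\zeta=0$ and $\Phi$ linear, to show that half of the energy is dissipated in a time independent of $\e$;
\item with $\zeta$ a parabola and $\Phi$ supported on the negative axis, to show that $h$ nearly obeys the Hopf--Lax formula.
\end{itemize}

\subsection{Decay of the energy}

\begin{proposition}\label{p:half}
There exist $K_*,\tau_*\geq1$, depending only on $\alpha$, such that every solution normalized on $[0,\tau_*]$ with $\|xu(0)\|^2\leq K_*$ satisfies
\begin{align*}
\|u(\tau_*)\|^2\leq\frac12\,,\qquad\sup_{[0,\tau_*]}\|xu\|^2\leq2K_*\,.
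\end{align*}
\end{proposition}

\begin{proof}
We take $\tau_*=K_*^{3/4}$ with $K_*$ large. Apply Lemma~\ref{l:id} with $\zeta=0$ and $a=2-h\in[1,3]$. By Lemma~\ref{l:visc} and \eqref{eq:energy},
\begin{align}\label{eq:L4}
\int_0^{\tau_*}\!\!\int u^4\,dx\,dt\lesssim1\,.
\end{align}
Next, $2\re\int\overline{\hat u'}\,(|\xi|^\alpha\hat u)'=2\int|\xi|^\alpha|\hat u'|^2-\alpha(\alpha-1)\int|\xi|^{\alpha-2}|\hat u|^2$, whence
\begin{align*}
\frac d{dt}\|xu\|^2\leq\frac43\int xu^3+\e\alpha(\alpha-1)\|\Lambda^{\beta-1}u\|^2\lesssim\|xu\|\,\|u\|_4^2+\e G^2\,.
\end{align*}
By \eqref{eq:energy} and \eqref{eq:L4}, the number $Z=\sup_{[0,\tau_*]}\|xu\|^2$ satisfies
\begin{align*}
Z\leq K_*+C\sqrt{\tau_*Z}+C\leq K_*+\frac Z4+C'\tau_*\,,
\end{align*}
with $C,C'$ independent of $K_*$. Thus $Z\leq2K_*$ if $K_*$ is large.

Suppose that $\|u(\tau_*)\|^2>1/2$, and let $R=\sqrt{8K_*}$. At all times in $[0,\tau_*]$ we then have $\int_{-R}^Ru^2\geq\frac12-ZR^{-2}\geq\frac14$, hence $\int u^4\geq1/(32R)$. Now \eqref{eq:L4} gives $K_*^{1/4}\lesssim1$, which is false for large $K_*$.
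\end{proof}

\subsection{An approximate Hopf--Lax formula}

For a bounded function $f$, let
\begin{align*}
S_tf(x)=\inf_{y\in\R}\Big(f(y)+\frac{(x-y)^2}{2t}\Big)\,.
\end{align*}
This is a semigroup of contractions for the supremum norm. It preserves constants and the infimum.

\begin{proposition}\label{p:HL}
There exists $\kappa\in(0,\frac1{2\alpha}]$, depending only on $\alpha$, such that every solution normalized on $[0,\tau]$, with $\tau\leq\tau_*$, satisfies
\begin{align*}
\|h(\tau)-S_\tau h(0)\|_\infty\lesssim\e^\kappa\,.
\end{align*}
\end{proposition}

\begin{proof}
Write $h_0=h(0)$. Since $\|u\|\leq1$, we have $|h(t,x)-h(t,y)|\leq|x-y|^{1/2}$.

\medskip\noindent{\it Step 1: Upper bound.}
Let $h^r$ be the convolution of $h$ in $x$ with a nonnegative mollifier at scale $r$. Then $|h-h^r|\lesssim r^{1/2}$ and $|\Lambda^\alpha h^r|\lesssim r^{1/2-\alpha}\|u\|$. By Jensen's inequality,
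\begin{align*}
h^r_t+\frac12(h^r_x)^2\lesssim\e\,r^{\frac12-\alpha}\,.
\end{align*}
Integrating along straight segments and taking $r=\e^{1/\alpha}$, we obtain $h(\tau)-S_\tau h_0\lesssim\e^{1/(2\alpha)}$.

\medskip\noindent{\it Step 2: Lower bound.}
Fix $x_0\in\R$ and $\sigma\in(0,1]$, and set
\begin{align*}
T=\tau+\sigma\,,\qquad k=S_Th_0(x_0)\in[-1,1]\,,\qquad\zeta=k-\frac{(x-x_0)^2}{2(T-t)}\,.
\end{align*}
Then $g=h-\zeta$ is nonnegative at $t=0$. For $t\leq\tau$ we have $g_-\leq2$, and $g_-$ is supported in the interval $|x-x_0|\leq2\sqrt{\tau_*+1}$. Let $\chi\geq0$ be a smooth cutoff equal to $1$ on that interval, obtained by translating a fixed function.

Fix an integer $n>\beta+2$, and let $a=g_-^n=(\chi g)_-^n$. We have $\|\chi g\|_\infty\lesssim1/\sigma$ and $\|\chi g\|_{H^{\beta+1}}\lesssim G/\sigma$. The composition estimate
\begin{align*}
\|f_-^n\|_{H^{\beta+1}}\lesssim\|f\|_\infty^{n-1}\|f\|_{H^{\beta+1}}\,,
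\end{align*}
see \cite[Chapter~5]{RS}, gives $\|a_x\|_{H^\beta}\lesssim\sigma^{-n}G$. On the support of $a$ we have $v=u-\psi$ with $\psi=\chi\zeta_x$, and $\|\psi\|_{H^\beta}+\|a_x\|\lesssim1/\sigma$. So Lemma~\ref{l:visc} applies with $K\lesssim\sigma^{-n}$. Since $s\mapsto s_-^n$ is nonincreasing, \eqref{eq:id} shows that $J=\int g_-^nv^2$ satisfies
\begin{align*}
\frac d{dt}\big[(T-t)J\big]\lesssim\e\,\sigma^{-2n}G^{2-\frac1\alpha}\,,\qquad J(0)=0\,.
\end{align*}
Now $J$ is a multiple of $\|\partial_x(g_-^{1+n/2})\|^2$, and the support of $g_-$ has bounded diameter. Using \eqref{eq:energy}, we infer
\begin{align*}
g_-(\tau,x_0)^{n+2}\lesssim J(\tau)\lesssim\sigma^{-2n-1}\e^{\frac1{2\alpha}}\,.
\end{align*}
For $\sigma=\e^{1/(6\alpha(n+1))}$, this reads $h(\tau,x_0)\geq S_\tau S_\sigma h_0(x_0)-C\sigma$. Finally, the H\"older bound on $h_0$ gives $S_\sigma h_0\geq h_0-C\sigma^{1/3}$. This proves the claim with $\kappa=1/(18\alpha(n+1))$.
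\end{proof}

\section{Convergence to $N$-waves}\label{s:N}

In this section we prove Theorem~\ref{t:N}. Now $h$ is the primitive of the solution of \eqref{eq:main}, so that $h(t,-\infty)=0$ and $h(t,+\infty)=M=\int u_0$. Constants $C$ may depend on $u_0$, and we set $\nu=(\alpha-2)\kappa/2\in(0,1/4)$.

\subsection{Iteration over time scales}

\begin{lemma}\label{l:iter}
The function $h$ is bounded on $[0,\infty)\times\R$, and
\begin{align}\label{eq:decay}
\|u(t)\|^2\leq Ct^{-\frac12}\,,\qquad\|xu(t)\|^2\leq Ct^{\frac12}\qquad\forall t\geq1\,.
\end{align}
Moreover there is $c>0$ such that the times $t_k=c(4^k-1)$ satisfy
\begin{align}\label{eq:HLglobal}
\|h(t)-S_{t-t_k}h(t_k)\|_\infty\leq Ct_k^{-\nu}\qquad\forall k\geq1,\ t\geq t_k\,.
\end{align}
\end{lemma}

\begin{proof}
Let $B\geq\max(\tau_*,\|u_0\|,\|xu_0\|,4\|h(0)\|_\infty)$ be large, let $c=\tau_*/(3B)$, and define
\begin{align*}
h_k(t,x)=\frac1B\,h\Big(t_k+\frac{4^k}Bt\,,\,2^kx\Big)\,,\qquad u_k=\partial_xh_k\,.
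\end{align*}
Then $h_k$ solves \eqref{eq:HJ} with $\e_k=2^{-(\alpha-2)k}/B$, and $[0,\tau_*]$ corresponds to $[t_k,t_{k+1}]$. We also have
\begin{align*}
\|u_{k+1}(0)\|^2=2\|u_k(\tau_*)\|^2\,,\qquad\|xu_{k+1}(0)\|^2=\frac12\|xu_k(\tau_*)\|^2\,.
\end{align*}
Let $T_*\in(0,\infty]$ be the first time at which $\|h\|_\infty=B$. By Proposition~\ref{p:half} and induction, $\|u_k(0)\|\leq1$ and $\|xu_k(0)\|^2\leq K_*$ whenever $t_k\leq T_*$. Hence Proposition~\ref{p:HL} applies on each interval $[t_j,t_{j+1}]\cap[0,T_*]$. As $S_t$ is a semigroup of contractions,
\begin{align}\label{eq:sum}
\|h(t)-S_{t-t_k}h(t_k)\|_\infty\lesssim B\sum_{j\geq k}\e_j^\kappa\lesssim B^{1-\kappa}4^{-\nu k}\qquad\text{for }t_k\leq t\leq T_*\,.
\end{align}
The implied constant does not depend on $B$. Taking $k=0$ and $B$ large, we find $\|h(t)\|_\infty\leq B/2$ up to time $T_*$. Therefore $T_*=\infty$, and \eqref{eq:sum} gives \eqref{eq:HLglobal}. The bounds $\|u_k\|\leq1$ and $\|xu_k\|^2\leq2K_*$ on $[0,\tau_*]$ give \eqref{eq:decay}.
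\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{t:N}]
It suffices to consider large $t$.

\medskip\noindent{\it Step 1: Convergence of the primitive.}
Since $S_t$ preserves the infimum, \eqref{eq:HLglobal} shows that $\inf h(t)$ converges to some $m\leq\min(0,M)$, with $|\inf h(t_k)-m|\leq Ct_k^{-\nu}$. Define $H_0(y)=M\mathbf 1_{y>0}$ for $y\neq0$, and $H_0(0)=m$. Then
\begin{align*}
H(t,x):=S_tH_0(x)=\min\Big(m+\frac{x^2}{2t}\,,\,M\mathbf 1_{x>0}\Big)
\end{align*}
is the primitive of $N=N_{p,q}$, where $p=-m$ and $q=M-m$. It satisfies $H_t=-N^2/2$.

Choose $s=t_k$ comparable to $t^{1/4}$. By Cauchy--Schwarz and \eqref{eq:decay},
\begin{align*}
|h(s,y)-H_0(y)|\leq\|xu(s)\|\,|y|^{-\frac12}\leq Cs^{-\frac14}\qquad\text{for }|y|\geq s\,.
\end{align*}
In particular the minimum of $h(s)$ on $[-s,s]$ is within $Cs^{-\nu}$ of $m$, which is the minimum of $H_0$ on that interval. In the infima defining $S_{t-s}h(s)$ and $S_{t-s}H_0$ at $x$, only points with $|x-y|\leq C\sqrt t$ matter. Moving such a point by at most $2s$ changes the quadratic term by at most $Cs/\sqrt t$. Thus
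\begin{align*}
\|S_{t-s}h(s)-H(t-s)\|_\infty\leq C\big(s^{-\nu}+st^{-\frac12}\big)\,.
\end{align*}
Combining this with \eqref{eq:HLglobal} and $|H_t|\leq C/t$, we obtain
\begin{align}\label{eq:hH}
\|h(t)-H(t)\|_\infty\leq Ct^{-\theta}\,,\qquad\theta=\nu/4\,.
\end{align}

\noindent{\it Step 2: Upper bound on the energy.}
Let $R=t^{\theta/5}\geq2$ and $t'=(1-R^{-2})t$. Let $\chi(x)=\chi_0(x/(R\sqrt t))$, where $\chi_0\in C_c^\infty(\R;[0,1])$ equals $1$ on $[-1,1]$. We integrate
\begin{align*}
\frac12(u^2-N^2)=-(h-H)_t-\Lambda^\alpha h
\end{align*}
against $\chi$ over $[t',t]\times\R$. On this time interval, $|\int\chi\Lambda^\alpha h|\leq\|u\|\,\|\Lambda^{\alpha-1}\chi\|\leq Ct^{(1-\alpha)/2}$. Using \eqref{eq:hH} and $\theta\leq(\alpha-2)/2$, we find
\begin{align*}
\int_{t'}^t\!\int\chi\,(u^2-N^2)\leq CR\,t^{\frac12-\theta}\,.
\end{align*}
By \eqref{eq:decay} we have $\int(1-\chi)u^2\leq CR^{-2}t^{-1/2}$. Moreover $\|u\|$ is nonincreasing and $\|N(t)\|^2=\|N(1)\|^2t^{-1/2}$. Dividing by $t-t'$, we deduce
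\begin{align*}
\|u(t)\|^2-\|N(t)\|^2\leq Ct^{-\frac12}\big(R^{-2}+R^3t^{-\theta}\big)\leq Ct^{-\frac12-\frac{2\theta}5}\,.
\end{align*}

\noindent{\it Step 3: Strong convergence.}
The total variation of $N(t)$ is $O(t^{-1/2})$, so \eqref{eq:hH} gives $|\int(u-N)N|\leq Ct^{-1/2-\theta}$. Hence
\begin{align*}
\|u-N\|^2=\|u\|^2-\|N\|^2-2\int(u-N)N\leq Ct^{-\frac12-\frac{2\theta}5}\,.
\end{align*}
Finally $\|f\|_1^2\lesssim\|f\|\,\|xf\|$ and $\|x(u-N)\|\leq Ct^{1/4}$. The theorem follows with $\gamma=\theta/10$.
\end{proof}

\section{Global stability of the shock}\label{s:shock}

In this section $\alpha=4$. The energy of a perturbation of $\phi$ is governed by the quadratic form
\begin{align*}
Q(v)=\int\Big((v'')^2+\frac12\phi'v^2\Big)\,dx\,.
\end{align*}
It is negative on constants, since $Q(1)=-1$. We show that one linear constraint makes it coercive.

\subsection{A Rellich-type inequality}

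We complete the square with the help of a weight $W$, constructed in Appendix~\ref{a:profile}.

\begin{lemma}\label{l:W}
Equation \eqref{eq:profile} has an odd solution $\phi$, and there is a solution $W$ of
\begin{align}\label{eq:W}
W^{(5)}=2\phi'W'+\phi''W\qquad\text{on }[0,\infty)\,,
\end{align}
such that $\phi+1$, $W-1$ and their derivatives are $O(e^{-x/2})$ as $x\to+\infty$, and
\begin{align*}
W>0\text{ on }[0,\infty)\,,\qquad W'(0)<0\,.
\end{align*}
\end{lemma}

\begin{proposition}\label{p:coerc}
For all $v\in H^2(\R)$, with $I=\int\phi'v\,dx$, we have
\begin{align*}
\|v''\|^2+v(0)^2+v'(0)^2+I^2\lesssim Q(v)+I^2\,.
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eq:W}, the function $2WW^{(4)}-2W'W'''+(W'')^2-2\phi'W^2$ is constant. It vanishes at infinity, hence everywhere. Therefore
\begin{align*}
a_0=-\frac{W'''}{2W}\,,\qquad a_1=\frac{W''}{2W}\,,\qquad a_2=-\frac{W'}W
\end{align*}
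satisfy
\begin{align*}
a_2'+2a_1=a_2^2\,,\qquad a_1'+a_0=a_1a_2\,,\qquad a_0'+\frac12\phi'=a_1^2\,.
\end{align*}
For $w=v-v(0)$ and $f=w''+a_2w'+a_1w$, these relations give
\begin{align*}
(w'')^2+\frac12\phi'w^2+\big(a_0w^2+2a_1ww'+a_2(w')^2\big)'=f^2\,.
\end{align*}
The $a_j$ decay exponentially and $w(0)=0$, so
\begin{align*}
Q_+:=\int_0^\infty\Big((w'')^2+\frac12\phi'w^2\Big)=a_2(0)\,w'(0)^2+\int_0^\infty f^2\,,\qquad a_2(0)>0\,.
\end{align*}
The function $\omega(x)=\sup_{[0,x]}|w'|$ then satisfies
\begin{align*}
\omega(x)\lesssim(1+\sqrt x)\,Q_+^{1/2}+\int_0^x\big(|a_2(y)|+y|a_1(y)|\big)\omega(y)\,dy\,,
\end{align*}
and Gronwall's lemma yields $\omega(x)\lesssim(1+\sqrt x)Q_+^{1/2}$. It follows that $\int_0^\infty(a_2w'+a_1w)^2\lesssim Q_+$, and so $w'(0)^2+\int_0^\infty(w'')^2\lesssim Q_+$. Since $\phi'$ is even, the same holds on $(-\infty,0)$. We have shown $\|v''\|^2+v'(0)^2\lesssim Q(w)$. As $\int\phi'=-2$, we conclude with
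\begin{align*}
Q(v)+I^2=Q(w)+v(0)^2+v(0)I+I^2\geq Q(w)+\frac12\big(v(0)^2+I^2\big)\,.
\end{align*}
\end{proof}

\subsection{Proof of the stability theorem}

To pass from integrated dissipation to uniform convergence we use the following observation.

\begin{lemma}\label{l:unif}
Let $v_t+(Uv)_x+vv_x+v_{xxxx}=F$, with $v$ smooth in $t>0$ with values in every $H^k$. Assume that $\|U\|_\infty$, $\|U_x\|_\infty$ and $\|v\|$ are bounded in time, and that $\int_0^\infty(\|v_{xx}\|^2+\|F\|^2)\,dt<\infty$. Then $\|v(t)\|_\infty\to0$.
\end{lemma}

\begin{proof}
Let $d=\|v_{xx}\|$. By interpolation, $\|v_x\|\leq Cd^{1/2}$ and $\|v\|_\infty\leq Cd^{1/4}$. Multiplying the equation by $-v_{xx}$, we get
\begin{align*}
\frac d{dt}\|v_x\|^2\leq C\big(1+d^{\frac12}+d^{\frac34}+\|F\|\big)d\leq C\big(d+d^2+\|F\|^2\big)\,.
\end{align*}
Integrate from $s$ to $t+1$ and average over $s\in[t,t+1]$. This gives $\|v_x(t+1)\|^2\leq C\int_t^{t+1}(d+d^2+\|F\|^2)\to0$, and $\|v\|_\infty^2\leq\|v\|\,\|v_x\|$.
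\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shock}]
{\it Step 1: Contraction.}
Define $X$ by $X(0)=0$ and
\begin{align*}
\dot X=-\int\phi'(x-X)\,u(t,x)\,dx\,.
\end{align*}
The right-hand side is continuous, and Lipschitz in $X$ on bounded time intervals, so $X$ is global. Let $v(t,x)=u(t,x+X(t))-\phi(x)$. Since $\int\phi\phi'=0$, we have $\dot X=-\int\phi'v$, and
\begin{align}\label{eq:v}
v_t+\big((\phi-\dot X)v\big)_x+vv_x+v_{xxxx}=\dot X\phi'\,.
\end{align}
Multiplying by $v$ and using Proposition~\ref{p:coerc}, we find for some $c>0$
\begin{align*}
\frac12\frac d{dt}\|v\|^2=-Q(v)-\dot X^2\leq-c\,\mathcal D\,,
\end{align*}
where $\mathcal D=\|v_{xx}\|^2+v(t,0)^2+v_x(t,0)^2+\dot X^2$. So $\|v\|$ is nonincreasing, $\dot X$ is bounded, and $\mathcal D\in L^1(0,\infty)$. Lemma~\ref{l:unif} gives $\|v\|_\infty\to0$.

\medskip\noindent{\it Step 2: Localized perturbations.}
Assume $xv(0)\in L^2$, and set $Z=\int x^2v^2$, $Z_1=\int|x|v^2$. Multiplying \eqref{eq:v} by $2x^2v$ gives
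\begin{align*}
\dot Z&=\int(2x\phi-x^2\phi')v^2+2\dot X\int x^2\phi'v-2\dot X\int xv^2\\
&\quad+\frac43\int xv^3-2\int x^2v_{xx}^2+8\|v_x\|^2\,.
\end{align*}
We have $v^2\lesssim(1+|x|)^3\mathcal D$, while $\phi'$ and $x\phi+|x|$ decay exponentially. So the first two terms are at most $-2Z_1+C\mathcal D$, and $\|v\|^2\leq Z_1+C\mathcal D$. From $\|v\|_\infty^8\leq\|v\|^6\|v_{xx}\|^2$ and Young's inequality we obtain, with $C$ depending on $\|v(0)\|$,
\begin{align*}
2|\dot X|+\frac43\|v\|_\infty\leq\frac12+C\mathcal D\,,\qquad8\|v_x\|^2\leq\frac12\|v\|^2+C\mathcal D\,.
\end{align*}
Altogether, $\dot Z\leq-Z_1+C\mathcal D(1+Z)$. By Gronwall's lemma $Z$ is bounded and $Z_1\in L^1(0,\infty)$. Thus $\|v\|^2$ is integrable and nonincreasing, so $\|v(t)\|^2\leq C/t$ and
\begin{align*}
\|v(t)\|_1\lesssim\|v\|^{\frac12}Z^{\frac14}\leq Ct^{-\frac14}\,.
\end{align*}
Conservation of $\int(u-\phi)$ gives $\int v=2(X_\infty-X)$. Hence $|X-X_\infty|\leq Ct^{-1/4}$, and the theorem follows since $\phi'\in L^1$.
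\end{proof}

\begin{appendices}

\section{The profile and the weight}\label{a:profile}

Here we prove Lemma~\ref{l:W}. We expand $\phi$ and $W$ in exponentials, compute the first terms, and bound the remainders by contraction. Only finitely many evaluations of explicit algebraic numbers are involved.

Let $\lambda=e^{2\pi i/3}$. In this appendix $\|\cdot\|$ denotes the norm of the real Banach algebra of series
\begin{align*}
F=\sum_{j,k\geq0}F_{jk}z^j\bar z^k\,,\qquad F_{kj}=\overline{F_{jk}}\,,\qquad\|F\|=\sum|F_{jk}|\,2^{-j-k}\,.
\end{align*}
These are continuous real functions on $\{|z|\leq1/2\}$, bounded by their norm. We write $F_n$ and $F_{\geq n}$ for the parts of degree $n$ and of degree at least $n$. Let $\D$ multiply $F_{jk}$ by $\mu_{jk}=j\lambda+k\bar\lambda$, so that
\begin{align*}
\frac d{dx}F(z_0e^{\lambda x})=(\D F)(z_0e^{\lambda x})\,.
\end{align*}
We have $\mu_{22}=-2$, and $|\mu_{jk}|^2=j^2-jk+k^2\geq7$ for all other indices with $j+k\geq4$. Consequently, if $E=E_{\geq4}$ and $f=(\D^3-1)E$, then
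\begin{align}\label{eq:inv}
\|E\|\leq\frac19\|f\|\,,\qquad\|\D E\|\leq\frac29\|f\|\,,\qquad\|\D^2E\|\leq\frac49\|f\|\,.
\end{align}

\begin{proof}[Proof of Lemma~\ref{l:W}]
{\it Step 1: Decaying solutions.}
For $y=\phi+1$, equation \eqref{eq:profile} becomes $y'''=y-y^2/2$. We solve $(\D^3-1)Y=-Y^2/2$ with $Y=P+E$, $P=Y_1+Y_2+Y_3$ and $E=E_{\geq4}$. The equation holds up to degree three if
\begin{align*}
Y_{10}=1,\quad Y_{20}=-\frac1{14},\quad Y_{11}=\frac12,\quad Y_{30}=\frac1{364},\quad Y_{21}=\frac{3(1+3\sqrt3\,i)}{196}\,.
\end{align*}
Then $\|Y_1\|=1$, $\|Y_2\|<0.161$ and $\|Y_3\|<0.021$. The coefficients of $z^4$, $z^3\bar z$, $z^2\bar z^2$ in $P^2/2$ are $\frac1{364}+\frac1{392}$, $\,Y_{30}+Y_{21}-\frac1{28}$ and $\frac9{56}$. So $\|(P^2)_4/2\|<0.021$, and $\|(P^2)_{\geq4}/2\|<0.025$. By \eqref{eq:inv}, the map
\begin{align*}
f\mapsto-\frac12(P^2)_{\geq4}-PE-\frac12E^2\,,\qquad E=(\D^3-1)^{-1}f\,,
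\end{align*}
is a contraction of the ball $\{f=f_{\geq4},\ \|f\|\leq0.03\}$ into itself. This produces $Y$, with
\begin{align}\label{eq:E}
\|E\|<0.0034\,,\qquad\|\D E\|<0.007\,,\qquad\|\D^2E\|<0.014\,,\qquad Y_{22}=\frac1{56}\,.
\end{align}

\noindent{\it Step 2: The odd profile.}
Write $z=a+is/\sqrt3$ and $r=|z|$. Then
\begin{align*}
P&=2a+\frac{5a^2+3s^2}{14}+\frac3{98}r^2(a-3s)+\frac{a^3-as^2}{182}\,,\\
\D^2P&=s-a+\frac{11a^2-8as+s^2}{14}+\frac9{98}r^2(5a-s)\\
&\quad+\frac9{364}\Big(3a^2s+as^2-a^3-\frac{s^3}3\Big)\,.
\end{align*}
On the rectangle $\mathcal R=\{0.45\leq a\leq0.458,\ 0.3\leq s\leq0.345\}$ we have $r<1/2$ and $0<\arg z<0.45$. Bounding each term separately gives $\partial_sP>0.09$ and $\partial_a\D^2P<-0.1$ on $\mathcal R$. At the corners $(a,s)$,
\begin{align*}
&P(0.45,0.345)<0.994\,,&&P(0.458,0.3)>1.007\,,\\
&\D^2P(0.45,0.3)<-0.016\,,&&\D^2P(0.458,0.345)>0.018\,.
\end{align*}
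By \eqref{eq:E}, $Y-1$ has opposite signs on the two sides $a=\mathrm{const}$, and $\D^2Y$ has opposite signs on the two sides $s=\mathrm{const}$. The Poincar\'e--Miranda theorem provides $z_0\in\mathcal R$ with $Y(z_0)=1$ and $\D^2Y(z_0)=0$. The function $\phi(x)=Y(z_0e^{\lambda x})-1$, $x\geq0$, thus satisfies $\phi(0)=\phi''(0)=0$, and its odd extension solves \eqref{eq:profile}.

\medskip\noindent{\it Step 3: Construction of the weight.}
We seek $W(x)=\Omega(z_0e^{\lambda x})$, where $\Omega_0=1$ and
\begin{align*}
\D^5\Omega=\mathcal M\Omega:=2\,\D Y\,\D\Omega+(\D^2Y)\,\Omega\,.
\end{align*}
In terms of double indices, this reads $\mu_I^5\Omega_I=\sum_{J+K=I}Y_J\Omega_K(\mu_I^2-\mu_K^2)$. We find
\begin{align*}
&\Omega_{10}=1\,,\qquad\Omega_{20}=\frac{19}{224}\,,\qquad\Omega_{11}=-\frac72\,,\qquad\Omega_{30}=-\frac{17}{33696}\,,\\
&\mu_{21}\Omega_{21}=\frac\lambda9\Big(\frac{185}{49}+\frac{14305}{1568}\lambda-\frac{47}{56}\lambda^2\Big)=-0.8098\ldots-i\,0.5145\ldots\,,\\
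&\Omega_{21}=0.2563\ldots+i\,0.4910\ldots\,,\qquad\Omega_{22}=0.195\ldots
\end{align*}
Let $\Pi=1+\Omega_1+\Omega_2+\Omega_3+\Omega_{22}r^4$. These values and \eqref{eq:E} give the following upper bounds:
\begin{align*}
\begin{array}{c|ccccc}
n&0&1&2&3&4\\\hline
\|\Pi_n\|&1&1&0.918&0.139&0.013\\
\|\D\Pi_n\|&0&1&0.960&0.241&0.025\\
\|\D Y_{\geq4-n}\|&0.007&0.045&0.241&1.241&1.241\\
\|\D^2Y_{\geq4-n}\|&0.014&0.081&0.349&1.349&1.349
\end{array}
\end{align*}
Summing $2\|\D Y_{\geq4-n}\|\,\|\D\Pi_n\|+\|\D^2Y_{\geq4-n}\|\,\|\Pi_n\|$ over $n$ yields $\|(\mathcal M\Pi)_{\geq4}\|<1.85$.

Let $\pi_*$ be the projection on the indices $(j,k)\neq(2,2)$ with $j+k\geq4$. It remains to solve $\D^5R=\pi_*\mathcal M(\Pi+R)$ for $R=\pi_*R$, and to set $\Omega=\Pi+R$. As $|\mu_{jk}|\geq\sqrt7$ on these indices, we have $\|\D^5R\|\geq49\|\D R\|$ and $\|\mathcal MR\|\leq3\|\D R\|$. So there is a solution, and
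\begin{align*}
\|\D R\|\leq\frac{1.85}{46}<0.041\,,\qquad\|R\|<0.016\,.
\end{align*}
The asserted decay of $\phi+1$ and $W-1$ follows from $|z_0e^{\lambda x}|\leq e^{-x/2}/2$.

\medskip\noindent{\it Step 4: The sign of $W'(0)$.}
Since $\D\Pi_4=-2\Omega_{22}r^4\leq0$, we have on $\mathcal R$
\begin{align*}
\D\Omega&\leq-a-s+r^2\big(3.5-1.619\,a+0.595\,s\big)-\frac{19}{56}\Big(\frac{a^2}2-\frac{s^2}6+as\Big)\\
&\quad+0.001+\|\D R\|\\
&\leq-0.75+0.745-0.073+0.001+0.041<0\,.
\end{align*}
The term $0.001$ accounts for $\Omega_{30}$. Hence $W'(0)=\D\Omega(z_0)<0$.

\medskip\noindent{\it Step 5: Positivity of $W$.}
At $z=z_0e^{\lambda x}$ we have $r\leq e^{-x/2}/2$, $\arg z=\arg z_0+\sqrt3\,x/2$, and
\begin{align*}
W(x)\geq0.984+2\re z-3.67\,r^2-1.11\,r^3\,.
\end{align*}
If $0\leq x\leq1/2$, then $0<\arg z<\pi/3$, so $2\re z\geq r$ and $W>0.4$. If $1/2\leq x\leq5/4$, then $\re z\geq0$ and $r\leq0.39$, so $W>0.3$. If $x\geq5/4$, then $r\leq0.27$, and $2\re z\geq-2r$ gives $W>0.15$.
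\end{proof}

\section{Rarefaction waves}\label{a:rar}

\begin{proof}[Proof of Proposition~\ref{p:rar}]
As in \cite{MN}, we compare $u$ with the smooth inviscid solution $w$ defined by $w(t,\xi+t\tanh\xi)=\tanh\xi$. With $s=\sech^2\xi$ we have $\partial_x=(1+ts)^{-1}\partial_\xi$ and $|\partial_\xi^js|\leq C_js$. Hence $0<w_x\leq1$ and $|\partial_x^kw|\leq C_ks(1+ts)^{-k}$. For $k\geq2$ this gives
\begin{align*}
\int_0^\infty\|\partial_x^kw\|^2\,dt\leq C_k^2\int_\R\int_0^\infty\frac{s^2}{(1+ts)^{2k-1}}\,dt\,d\xi<\infty\,.
\end{align*}
The difference $v=u-w$ solves $v_t+(wv)_x+vv_x+v_{xxxx}=-w_{xxxx}$. Multiplying by $2v$ and using $w_x>0$, we obtain
\begin{align*}
\frac d{dt}\|v\|^2+\|v_{xx}\|^2\leq\|w_{xx}\|^2\,.
\end{align*}
So Lemma~\ref{l:unif} applies and $\|v(t)\|_\infty\to0$. Finally, at $x=\xi+t\tanh\xi$ we have $|w-r(x/t)|\leq\min(|\xi|/t,\,1-|\tanh\xi|)$, which tends to zero uniformly in $\xi$.
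\end{proof}

\end{appendices}

\end{document}
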